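\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Fz}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Nuclearity and enveloping groups]{Nuclearity of semigroup C*-algebras and the enveloping groups of finitely presented monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely presented quasi-lattice ordered monoids which have the same left and right C*-algebras as a free monoid, diagonals included, but which embed into no exact group. More generally, a finitely generated group can be forced into every group containing such a monoid if and only if its word problem is solvable. We also show that it is undecidable whether a finitely presented right LCM submonoid of a free group has a group embedding satisfying the Toeplitz condition, and that such embeddings may exist only into non-exact groups. These results address two questions of X.~Li.
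\end{abstract}

\maketitle

\setlength{\parindent}{0pt}\setlength{\parskip}{0.3cm}

\section{Introduction}

A discrete group is amenable precisely when its reduced C*-algebra is nuclear. For a submonoid $P$ of a group $G$, the situation is less clear. A.~Nica \cite{Nica} showed that the free monoid $\Nz_0^{*n}$, which generates a free group, has the nuclear Cuntz--Toeplitz algebra as its C*-algebra. Many further examples were studied in \cite{LR} and \cite{CL}. In \cite{Li2}, X.~Li explained this phenomenon: under his independence and Toeplitz conditions, $C^*_r(P)$ is nuclear if and only if $G$ acts amenably on a certain locally compact space.

Amenable actions on \emph{compact} spaces characterize exact groups. Accordingly, X.~Li asked in \cite[\S~9]{Li2} how nuclearity of $C^*_r(P)$ is related to exactness of a group generated by $P$. In the same place, he asked for an intrinsic characterization of the monoids which satisfy the Toeplitz condition in some group.

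Since $C^*_r(P)$ depends only on $P$, one should allow the best possible choice of $G$ in the first question. Free monoids, for instance, also embed into metabelian groups \cite{Hoc}, and every submonoid of an amenable group has a nuclear C*-algebra \cite[Theorem~5.6.44]{CELY}. The converse was raised as a problem in \cite[\S~5.11]{CELY} and was recently disproved by A.~Dor-On and B.~Li \cite{DL}. Their example is the monoid $\Nz_0^{(I)}\rtimes\Nz_0^{*n}$ inside $\Zz^{(I)}\rtimes\Fz_n$. This group is abelian-by-free, hence exact, so their work leaves open whether nuclearity yields an embedding into an exact group.

We show that it does not, even under strong finiteness assumptions, and we determine exactly which groups can be forced. Let $H$ be a finitely generated group with solvable word problem. We construct a monoid $P$, given by finitely many generators and relations of the form $ab=cd$, with three properties. First, $P$ and its opposite are positive cones of quasi-lattice ordered groups. Secondly, the reduced C*-algebras of $P$ and of its opposite are both carried onto that of a free monoid of finite rank by bijections of the underlying sets. Thirdly, every group containing $P$ contains $H$. Conversely, no group with unsolvable word problem can be forced in this way (Theorem~\ref{main}). Taking for $H$ one of D.~Osajda's groups \cite{Osa}, we obtain a finitely presented monoid with nuclear left and right C*-algebras which embeds into no exact group.

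The same construction applies to the second question. We prove that no algorithm decides whether a finitely presented right LCM submonoid of a free group satisfies the Toeplitz condition in some group (Theorem~\ref{undec}). So an intrinsic characterization cannot be effective. Moreover, there is such a submonoid of a free group which does satisfy the Toeplitz condition somewhere, but only in non-exact groups.

Our main observation is the following. Let $\Gamma$ act freely and cocompactly on a simply connected simplicial $2$-complex. The orbits of pairs of incident simplices generate a monoid. The C*-algebra of this monoid sees nothing but the number of orbits of edges, whereas every homomorphism from the monoid to a group gives rise to a homomorphism defined on $\Gamma$.

Several ingredients are known. Our monoids are universal monoids of finite categories, whose normal forms go back to P.~Higgins \cite{Hig}. Their divisibility theory and their relation to fundamental groupoids were developed by F.~Wehrung \cite{Weh} and by P.~Dehornoy and F.~Wehrung \cite{DW}. The role of the word problem is modelled on the Neumann--Macintyre theorem on algebraically closed groups (\cite{Neu}, \cite{Mac}): we use the Boone--Higman theorem \cite{BH} in one direction and A.~Macintyre's argument in the other. The identification of the C*-algebras rests on the classification theorem of K.~Matsumoto and H.~Matui \cite{MM}. An Euler characteristic plays a similar part for right-angled Artin monoids in \cite{ELR}, and a related undecidability result for finite inverse semigroups is due to B.~Steinberg \cite{Ste}.

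The paper is organized as follows. After some preliminaries (\S~\ref{prelim}), we introduce our monoids in \S~\ref{posets} and compute their C*-algebras in \S~\ref{algebras}. The main theorem is proved in \S~\ref{envelope}, and \S~\ref{toeplitz} deals with the Toeplitz condition. We give examples in \S~\ref{examples}. In \S~\ref{future}, we point out what our methods do not settle.

\section{Preliminaries}\label{prelim}

\subsection{The setting}\label{setting}

All groups and monoids are discrete, and $e$ denotes the unit. Let $P$ be a submonoid of a group $G$. The C*-algebra $C^*_r(P)$ is generated by the isometries $V_p$ on $\ell^2(P)$ given by $V_p\ve_x=\ve_{px}$. Its diagonal is $D_r(P)=C^*_r(P)\cap\ell^\infty(P)$ (see \cite[Remark~3.12]{Li1}). The right regular representation of $P$ generates $C^*_r(P^{\op})$, and $P^{\op}\cong P^{-1}$.

We say that $P$ is \emph{right LCM} if $pP\cap qP$ is empty or of the form $rP$, $r\in P$, for all $p,q\in P$. The pair $(G,P)$ is \emph{quasi-lattice ordered} if $P\cap P^{-1}=\{e\}$ and $P\cap gP$ is empty or of the form $rP$, $r\in P$, for all $g\in G$. This property survives if we replace $G$ by the subgroup generated by $P$.

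The inclusion $P\subseteq G$ is \emph{Toeplitz} if every non-zero compression to $\ell^2(P)$ of a left translation $\lambda_g$ on $\ell^2(G)$ is a product of operators $V_p$ and $V_q^*$. We need the following facts from \cite{Li2}.
\begin{itemize}
\item Quasi-lattice orders satisfy the independence and Toeplitz conditions \cite[\S~8.1]{Li2}.
\item Under these two conditions, nuclearity of $C^*_r(P)$ implies that it coincides with the full semigroup C*-algebra $C^*_s(P)$ \cite[Theorem~6.1]{Li2}.
\item If $P$ is right LCM and $P\subseteq G$ is Toeplitz, then every non-empty set $P\cap gP$ is of the form $rP$. Indeed, it is a constructible right ideal by \cite[Lemma~4.2]{Li2}, and the non-empty constructible right ideals of a right LCM monoid are principal.
\end{itemize}

\begin{definition}
We say that $P$ \emph{has the C*-algebra of $\Nz_0^{*n}$} if there is a bijection $\Nz_0^{*n}\to P$ whose associated unitary $U$ satisfies $UC^*_r(\Nz_0^{*n})U^*=C^*_r(P)$.
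\end{definition}

In this case, $U$ also carries $D_r(\Nz_0^{*n})$ onto $D_r(P)$. For $2\le n<\infty$, the algebra $C^*_r(P)$ is then an extension of the Cuntz algebra $\cO_n$ by the compact operators $\cK$. In particular, it is nuclear.

\subsection{Cuntz--Krieger algebras and tables}

Let $A$ be an irreducible $\{0,1\}$-matrix, indexed by a finite set $\cA$, which is not a permutation matrix. A word $a_1a_2\dotsm$ is \emph{admissible} if $A(a_j,a_{j+1})=1$ for all $j$. Let $X_A$ be the space of infinite admissible words, and let $Z(\mu)\subseteq X_A$ be the cylinder set of a finite admissible word $\mu$.

Let $s_a$, $a\in\cA$, be the generators of the Cuntz--Krieger algebra $\cO_A$. This algebra is simple \cite{CK}. Moreover, $K_1(\cO_A)\cong\ker(1-A^t)$, and $K_0(\cO_A)\cong\operatorname{coker}(1-A^t)$ is generated by the classes $[s_as_a^*]$ (see \cite{Cun}).

A \emph{table} is a finite family of pairs $(\mu_j,\nu_j)$ of non-empty admissible words such that $\mu_j$ and $\nu_j$ have the same last letter, the sets $Z(\mu_j)$ are pairwise disjoint, and the sets $Z(\nu_j)$ are pairwise disjoint. A table defines a partial bijection $\nu_jw\mapsto\mu_jw$, both on finite and on infinite admissible words. It also defines the partial isometry $\sum_js_{\mu_j}s_{\nu_j}^*\in\cO_A$. Every compact open bisection of the groupoid of the one-sided shift on $X_A$ is given by a table, and this partial isometry is its characteristic function.

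By \cite[Theorem~3.6]{MM}, the groupoids of two such matrices $A$, $A'$ are isomorphic if and only if $(K_0(\cO_A),[1])\cong(K_0(\cO_{A'}),[1])$ and $\det(1-A)$, $\det(1-A')$ have the same sign. Comparing with the full shift, we obtain:

\begin{theorem}[Matsumoto--Matui]\label{MM}
Assume that $\det(1-A)=1-n$ with $n\ge2$, and that $[1]$ generates $K_0(\cO_A)$. Then there are $n$ tables and a homeomorphism $\phi\colon\{1,\dots,n\}^{\Nz}\to X_A$ such that the $i$-th table acts on $X_A$ by $\phi(\xi)\mapsto\phi(i\xi)$, and such that the $n$ associated isometries generate $\cO_A$.
\end{theorem}

\section{Monoids associated with group actions on posets}\label{posets}

\subsection{Normal forms}

\begin{definition}
Let $\Gamma$ be a group. A \emph{cofinite $\Gamma$-poset} is a non-empty poset $K$ with a free, order-preserving $\Gamma$-action and a $\Gamma$-invariant, strictly increasing function $\dim\colon K\to\Zz$, such that there are only finitely many orbits of pairs $\sigma\le\tau$.
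\end{definition}

Fix such a $K$, and choose representatives $\sigma_i$, $i\in O$, for its orbits. Let $G_K$ be the free product of $\Gamma$ and the free group on letters $x_i$, $i\in O$. Define an injective map $\theta\colon K\to G_K$ by $\theta(\gamma\sigma_i)=\gamma x_i$. For $\sigma\ne\tau$ in $K$, we call
\[
\bl{\sigma,\tau}:=\theta(\sigma)^{-1}\theta(\tau)
\]
a \emph{block}. It has the form $b=x_i^{-1}\gamma x_j$ with $\gamma\ne e$ or $i\ne j$. Here $s(b):=i$ and $t(b):=j$ are the orbits of $\sigma$ and $\tau$. Two pairs define the same block if and only if they lie in the same $\Gamma$-orbit. A sequence of blocks $b_1,\dots,b_k$, $k\ge0$, is \emph{reduced} if $t(b_l)\ne s(b_{l+1})$ for all $l<k$.

\begin{lemma}\label{reduced}
Distinct reduced sequences have distinct products in $G_K$.
\end{lemma}

\begin{proof}
Write the product as $x_{i_1}^{-1}\gamma_1x_{j_1}\dotsm x_{i_k}^{-1}\gamma_kx_{j_k}$ and omit the trivial $\gamma_l$. No two elements of $\Gamma$ are adjacent, and no $x_i$ is adjacent to its inverse. So this is the normal form in the free product, and the sequence can be read off from it.
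\end{proof}

The blocks $\bl{\sigma,\tau}$ with $\sigma<\tau$ are called \emph{arrows}. They form a finite set $\cA$. If $a,b\in\cA$ and $t(a)=s(b)$, then we can write $a=\bl{\sigma,\tau}$ and $b=\bl{\tau,\omega}$, so that $ab=\bl{\sigma,\omega}$ is again an arrow.

\begin{definition}
We let $P_K$ be the submonoid of $G_K$ generated by $\cA$.
\end{definition}

By Lemma~\ref{reduced}, every element of $P_K$ is the product of a unique reduced sequence of arrows, its \emph{normal form}. Since normal forms are reached by multiplying out composable neighbours, we have the finite presentation
\begin{equation}\label{pres}
P_K=\bl{\,\cA\mid a\cdot b=(ab)\text{ whenever }t(a)=s(b)\,}.
\end{equation}
The homomorphism $\deg\colon G_K\to\Zz$ which vanishes on $\Gamma$ and sends $x_i$ to $\dim\sigma_i$ is strictly positive on arrows. Thus $P_K\cap P_K^{-1}=\{e\}$. The opposite poset $K^{\op}$, with the function $-\dim$, is also a cofinite $\Gamma$-poset, and $P_{K^{\op}}=P_K^{-1}$.

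\subsection{Right ideals}

\begin{lemma}\label{lcm}
\begin{enumerate}
\item[(i)] If any two elements of $K$ with an upper bound have a least upper bound, then $(G_K,P_K)$ is quasi-lattice ordered.
\item[(ii)] If this holds at least for those pairs which also have a lower bound, then $P_K$ is right LCM.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_K$.

(i) Take $g\in G_K$ with $P\cap gP\ne\emptyset$. Call $(p,q)\in P\times P$ minimal if $g=pq^{-1}$ and $p$, $q$ have no common right divisor other than $e$. For such a pair, $pP\subseteq P\cap gP$. By induction on the degree, every element of $P\cap gP$ lies in $pP$ for some minimal pair $(p,q)$. So it suffices to show that there is only one minimal pair.

Let $p=a_1\dotsm a_k$ and $q=b_1\dotsm b_l$ be the normal forms of a minimal pair. If $k=0$, $l=0$ or $t(a_k)\ne t(b_l)$, then
\[
a_1,\dots,a_k,\,b_l^{-1},\dots,b_1^{-1}
\]
is a reduced sequence with product $g$. Otherwise, write $a_k=\bl{\sigma,\omega}$ and $b_l=\bl{\tau,\omega}$. Then $\omega=\sigma\vee\tau$, because otherwise $\bl{\sigma\vee\tau,\omega}$ would be a common right divisor. As $\sigma,\tau<\omega$, it follows that $\sigma$ and $\tau$ are incomparable. Now
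\[
a_1,\dots,a_{k-1},\,\bl{\sigma,\tau},\,b_{l-1}^{-1},\dots,b_1^{-1}
\]
is a reduced sequence with product $g$. Its middle block is neither an arrow nor the inverse of an arrow, and it determines $a_k=\bl{\sigma,\sigma\vee\tau}$ and $b_l=\bl{\tau,\sigma\vee\tau}$. Hence the reduced sequence tells us which case occurs, and it determines $(p,q)$. It is unique by Lemma~\ref{reduced}.

(ii) When two normal forms are multiplied, at most the two arrows at the junction merge. Hence the non-trivial left divisors of a normal form $a_1\dotsm a_k$ are the elements $a_1\dotsm a_{j-1}\bl{\sigma,\tau}$, where $a_j=\bl{\sigma,\omega}$ and $\sigma<\tau\le\omega$. Suppose that $pP\cap qP\ne\emptyset$ and that neither of $p$, $q$ is a left divisor of the other. Then their normal forms are $r\bl{\sigma,\tau}$ and $r\bl{\sigma,\tau'}$, where $\tau$ and $\tau'$ have an upper bound. The description of left divisors now gives $pP\cap qP=r\bl{\sigma,\tau\vee\tau'}P$.
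\end{proof}

\subsection{Triangle complexes}\label{triangle}

Let $c_k$ be the number of orbits of chains $\tau_0<\dots<\tau_k$ in $K$, and set
\[
n(K):=c_1-c_2+c_3-\dotsb.
\]
This is a finite sum, and $n(K^{\op})=n(K)$.

By a \emph{triangle complex} we mean a regular CW complex of dimension at most two in which every $2$-cell is bounded by three edges. Suppose that $\Gamma$ acts on a triangle complex $X$, and that the action on the set of cells is free with finitely many orbits. Then the face poset $K$ of $X$ is a cofinite $\Gamma$-poset, and we write $P_X$, $G_X$ for $P_K$, $G_K$. If there are $N_1$ orbits of edges and $N_2$ orbits of triangles, then $c_1=2N_1+6N_2$ and $c_2=6N_2$. Thus
\begin{equation}\label{euler}
n(K)=2N_1.
\end{equation}
An arrow from a vertex to a triangle is a product of two arrows in exactly two ways. Eliminating these arrows from \eqref{pres}, we obtain a finite presentation of $P_X$ in which all relations have the form $ab=cd$.

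\begin{lemma}\label{holonomy}
Let $X$ be simply connected, and let $\iota\colon P_X\to G'$ be a homomorphism to a group. Then there are a map $\psi\colon K\to G'$ and a homomorphism $\rho\colon\Gamma\to G'$ such that
\[
\iota(\bl{\sigma,\tau})=\psi(\sigma)^{-1}\psi(\tau)\ \text{ for }\sigma<\tau,\qquad
\psi(\gamma\sigma)=\rho(\gamma)\psi(\sigma)\ \text{ for }\gamma\in\Gamma,\ \sigma\in K.
\]
\end{lemma}

\begin{proof}
The simplices of the barycentric subdivision of $X$ are the chains in $K$. Label the edge from $\sigma$ to $\tau>\sigma$ by $\iota(\bl{\sigma,\tau})$, and the reverse edge by the inverse of this element. The product of the labels around every $2$-simplex is trivial. Since $X$ is simply connected, the same holds for every closed edge path. So there is a map $\psi$ satisfying the first formula, and it is unique up to left multiplication by a constant. For $\gamma\in\Gamma$, the map $\sigma\mapsto\psi(\gamma\sigma)$ satisfies the first formula as well. Hence it equals $\rho(\gamma)\psi$ for a unique $\rho(\gamma)\in G'$, and uniqueness makes $\rho$ multiplicative.
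\end{proof}

\section{The semigroup C*-algebras}\label{algebras}

The goal of this section is the following result.

\begin{theorem}\label{free}
Let $K$ be a cofinite $\Gamma$-poset with $n:=n(K)\ge2$. Then $P_K$ and $P_K^{\op}$ both have the C*-algebra of $\Nz_0^{*n}$.
\end{theorem}

Since $n(K^{\op})=n(K)$, it suffices to treat $P:=P_K$. We first identify $C^*_r(P)$ modulo the compact operators, and then lift.

\subsection{The quotient by the compact operators}

Define matrices indexed by $\cA$ as follows: $B(a,b)=1$ if $t(a)=s(b)$, $B(a,b)=0$ otherwise, and $A(a,b)=1-B(a,b)$. Normal forms identify $P$ with the set of finite $A$-admissible words. We write $|p|$ for the length of the word $p$.

As $n\ge2$, there are at least two arrows. An arrow $f$ from a minimal to a maximal element of $K$ satisfies $A(a,f)=A(f,a)=1$ for all $a$. Therefore $A$ is irreducible and not a permutation matrix.

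Let $S_a\ve_w=\ve_{aw}$ if the word $aw$ is admissible, and $S_a\ve_w=0$ otherwise. Let $Q$ be the projection onto $\mathbb C\ve_e$.

\begin{lemma}\label{quotient}
The operators $S_a$ generate $C^*_r(P)$. This algebra contains $\cK$, and $S_a\mapsto s_a$ induces an isomorphism $C^*_r(P)/\cK\cong\cO_A$. Moreover:
\begin{enumerate}
\item[(i)] $\det(1-A)=1-n$, and $[1]$ generates $K_0(\cO_A)$;
\item[(ii)] in $K_0(C^*_r(P))$, the class $[Q]$ has infinite order and equals $(1-n)[1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating on basis vectors, we find
\[
V_a=S_a+\sum_{b:\,s(b)=t(a)}S_{(ab)}S_b^*.
\]
The targets of the arrows $b$ and $(ab)$ have larger dimension than the target of $a$. By downward induction on this dimension, all $S_a$ lie in $C^*_r(P)$, and so they generate it. We also have
\begin{equation}\label{CKrel}
1=Q+\sum_bS_bS_b^*,\qquad S_a^*S_a=1-\sum_bB(a,b)S_bS_b^*.
\end{equation}
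Thus $C^*_r(P)$ contains the matrix units $V_pQV_q^*$, hence $\cK$. Modulo $\cK$, the equations \eqref{CKrel} are the Cuntz--Krieger relations for $A$. Since $\cO_A$ is simple and $P$ is infinite, the quotient is $\cO_A$.

Let $\one$ be the column vector with all entries equal to $1$. Because the action is free, composable $k$-tuples of arrows correspond bijectively to orbits of chains $\tau_0<\dots<\tau_k$. So $B$ is nilpotent and $\one^tB^{k-1}\one=c_k$. Hence the integer vector $m=(1+B)^{-1}\one$ satisfies $\one^tm=n$, and
\[
\det(1-A)=\det(1+B-\one\one^t)=\det(1+B)\,(1-\one^tm)=1-n.
\]
By \eqref{CKrel}, we have $[S_aS_a^*]+\sum_bB(a,b)[S_bS_b^*]=[1]$ for all $a$. Therefore $[S_aS_a^*]=m_a[1]$, and $[Q]=(1-n)[1]$. It also follows that $[1]$ generates $K_0(\cO_A)$. Finally, $K_1(\cO_A)=0$ because $\det(1-A)\neq0$. So $K_0(\cK)\to K_0(C^*_r(P))$ is injective, and $[Q]$ has infinite order.
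\end{proof}

\subsection{Lifting}

By Lemma~\ref{quotient}~(i), Theorem~\ref{MM} applies. Fix the resulting tables and the homeomorphism $\phi$. The next step is the usual index argument for extensions of $\cO_n$ (compare \cite{PS}), carried out with partial bijections.

\begin{lemma}\label{lift}
There are injective maps $f_1,\dots,f_n\colon P\to P$ such that $f_i$ agrees with the $i$-th table outside a finite set, the ranges are pairwise disjoint, and their union misses exactly one point $o\in P$.
\end{lemma}

\begin{proof}
On $X_A$, the maps given by the tables are everywhere defined, and their ranges form a partition. Every finite admissible word extends to an infinite one. So on $P$, the $i$-th table is undefined at only finitely many points, say $d_i$. Also, the ranges are disjoint, and their union misses only finitely many points, say $d$. The partial bijection of $P$ given by a table is implemented by $\sum_jS_{\mu_j}S_{\nu_j}^*\in C^*_r(P)$. Hence
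\[
[1]-d[Q]=\sum_{i=1}^n\bigl([1]-d_i[Q]\bigr)\quad\text{in }K_0(C^*_r(P)).
\]
By Lemma~\ref{quotient}~(ii), this means $d=1+\sum_id_i$. Now use all but one of the $d$ missing points as the missing values.
\end{proof}

Define $T\colon P\setminus\{o\}\to P$ by $T(f_i(p))=p$. We would like every $T$-orbit to end at $o$. The essential point is to exclude orbits which escape to infinity.

\begin{lemma}\label{cycles}
The map $T$ has only finitely many cycles, and every forward orbit reaches $o$ or a cycle.
\end{lemma}

\begin{proof}
Let $\overline T\colon X_A\to X_A$ be given by $\mu\xi\mapsto\nu\xi$, where $(\mu,\nu)$ runs through the entries of all $n$ tables. Then $\phi^{-1}\circ\overline T\circ\phi$ is the full shift. Let $\delta\colon X_A\to\Zz$ take the value $|\mu|-|\nu|$ on $Z(\mu)$, and put $\delta_k=\sum_{l=0}^{k-1}\delta\circ\overline T^{\,l}$.

We claim that $\delta_k(\xi)\ge1$ whenever $k\ge1$ and $\overline T^{\,k}\xi=\xi$. For a sufficiently long prefix $\alpha$ of $\xi$, the map $\overline T^{\,k}$ acts on $Z(\alpha)$ by replacing $\alpha$ with a word $\beta$ of length $|\alpha|-\delta_k(\xi)$. Since $\xi$ is fixed, $\beta$ is a prefix of $\xi$ too. If $\delta_k(\xi)\le0$, then $\overline T^{\,k}$ maps $Z(\alpha)$ into itself. This is impossible, because $Z(\alpha)\ne X_A$ and high powers of the full shift map any non-empty open set onto the whole space.

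The function $\delta\circ\phi$ depends only on the first $r$ coordinates, for some $r\ge2$. Consider the finite directed graph whose vertices are the words of length $r-1$ in $\{1,\dots,n\}$, and whose edges are the words of length $r$, each leading from its prefix to its suffix. Then $\delta\circ\phi$ is a weight on the edges, and by our claim every closed path has weight at least $1$. Every path decomposes into simple cycles and one simple path, all of bounded length. So there is an $N$ such that $\delta_N\ge1$ on all of $X_A$.

Let $p\in P$ be sufficiently long, and extend it to some $\xi\in X_A$. During the first $N$ steps, $T$ applies the same prefix replacements to $p$ as $\overline T$ does to $\xi$. Hence $|T^N(p)|=|p|-\delta_N(\xi)<|p|$. Consequently, there is a finite subset of $P$ which is visited infinitely often by every orbit that does not reach $o$. This proves the lemma.
\end{proof}

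\begin{proof}[Proof of Theorem~\ref{free}]
Suppose that $z=f_i(z')$ lies on a cycle of $T$, and put $y=f_1(o)$. Exchange these two values, that is, redefine $f_i(z'):=y$ and $f_1(o):=z$. The conclusion of Lemma~\ref{lift} still holds. The new map $T$ sends $z$ to $o$ and $y$ to $z'$, and it is unchanged elsewhere. So every orbit which used to reach $o$ or this cycle now reaches $o$, while all other orbits are unaffected. By Lemma~\ref{cycles}, after finitely many exchanges every orbit reaches $o$.

Now the map
\[
\Nz_0^{*n}\to P,\qquad i_1\dotsm i_k\mapsto f_{i_1}\circ\dots\circ f_{i_k}(o)
\]
is a bijection. The associated unitary $U$ carries the generating isometries of $C^*_r(\Nz_0^{*n})$ to the isometries $F_i\colon\ve_p\mapsto\ve_{f_i(p)}$. Each $F_i$ is a finite rank perturbation of the operator given by the $i$-th table, so it lies in $C^*_r(P)$. The C*-algebra generated by the $F_i$ is $UC^*_r(\Nz_0^{*n})U^*$, so it contains $\cK$. It maps onto $C^*_r(P)/\cK\cong\cO_A$ by Theorem~\ref{MM}. Therefore it is all of $C^*_r(P)$.
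\end{proof}

\section{Enveloping groups}\label{envelope}

Let us say that a monoid $P$ \emph{forces} a group $H$ if $P$ embeds into a group, and $H$ embeds into every group containing $P$. We first choose a complex for which the homomorphism $\rho$ of Lemma~\ref{holonomy} cannot kill a prescribed element.

\begin{lemma}\label{complex}
Let $\Gamma$ be finitely presented, and let $h\in\Gamma$ satisfy $h^2\ne e$. Then $\Gamma$ acts on a simply connected simplicial $2$-complex $X$, freely and with finitely many orbits on the set of simplices, such that some vertex $v$ is adjacent to $hv$.
\end{lemma}

\begin{proof}
Let $Y$ be the universal cover of a finite connected simplicial $2$-complex with fundamental group $\Gamma$, and let $v$ be a vertex of $Y$. Since the quotient is simplicial, $v$ and $hv$ are not adjacent. Choose a simple edge path $v=v_0,v_1,\dots,v_m=hv$, so that $m\ge2$. For every $\gamma\in\Gamma$, add the edge $\{\gamma v,\gamma hv\}$, a new vertex $z_\gamma$, and the cone with apex $z_\gamma$ over the cycle $\gamma v_0,\dots,\gamma v_m,\gamma v_0$.

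As $h^2\ne e$, the edges $\{\gamma v,\gamma hv\}$ are distinct for distinct $\gamma$. So we obtain a simplicial complex $X$, and $\Gamma$ permutes its simplices freely with finitely many orbits. Each cone is a disc attached to $Y$ along an arc in its boundary. Thus $X$ deformation retracts onto $Y$.
\end{proof}

\begin{theorem}\label{main}
For a finitely generated group $H$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ has solvable word problem.
\item[(ii)] $H$ is forced by a monoid $P$ with the following properties:
\begin{itemize}
\item $P$ has a finite presentation with relations of the form $ab=cd$;
\item $P$ generates a group $G$ such that $(G,P)$ and $(G,P^{-1})$ are quasi-lattice ordered;
\item $P$ and $P^{\op}$ have the C*-algebra of $\Nz_0^{*n}$ for some $2\le n<\infty$.
\end{itemize}
\item[(iii)] $H$ is forced by a finitely generated monoid with solvable word problem.
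\end{enumerate}
\end{theorem}

By \S~\ref{setting}, a monoid as in (ii) satisfies the independence and Toeplitz conditions, and $C^*_s(P)\cong C^*_r(P)$ is nuclear. The same is true for $P^{\op}$.

\begin{proof}
``(i) $\Rightarrow$ (ii)'': By the Boone--Higman theorem \cite{BH}, every finitely generated group with solvable word problem embeds into a simple subgroup of a finitely presented group. So we have $H\times\Zz\le S\le\Gamma$ with $S$ simple and $\Gamma$ finitely presented. Let $h$ generate the factor $\Zz$, and take $X$ and $v$ from Lemma~\ref{complex}. Put $P=P_X$, and let $G$ be the subgroup of $G_X$ generated by $P$.

The presentation was obtained in \S~\ref{triangle}. Two faces of a simplex have their union as least upper bound, and two simplices with a common face have their intersection as greatest lower bound. So Lemma~\ref{lcm}~(i) applies to the face poset and to its opposite. This gives the second property. The third follows from \eqref{euler} and Theorem~\ref{free}.

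Now let $\iota\colon P\to G'$ be an embedding into a group, and take $\psi$ and $\rho$ from Lemma~\ref{holonomy}. Let $\eta$ be the edge $\{v,hv\}$. The arrows $\bl{v,\eta}$ and $\bl{hv,\eta}$ are distinct because $\theta$ is injective. Hence their images
\[
\psi(v)^{-1}\psi(\eta)\quad\text{and}\quad\psi(v)^{-1}\rho(h)^{-1}\psi(\eta)
\]
are distinct, and $\rho(h)\ne e$. As $S$ is simple and contains $h$, the homomorphism $\rho$ is injective on $S$. So $G'$ contains $H$.

``(ii) $\Rightarrow$ (iii)'': The relations preserve length, so the word problem is solved by a finite search.

``(iii) $\Rightarrow$ (i)'': We follow the idea of \cite{Mac}. Let $P$ be a finitely generated submonoid of a group, and assume that $P$ has solvable word problem. Suppose that $H=\bl{h_1,\dots,h_k}$ has unsolvable word problem. We construct a group which contains $P$ but not $H$.

Let $\Fz$ be the free group on a finite generating set of $P$ together with countably many further letters. Call a set of equations and inequations between elements of $\Fz$ \emph{consistent} if it holds in some quotient of $\Fz$. Such a set is inconsistent precisely when one of its inequations is contradicted by finitely many of its equations. In particular, increasing unions of consistent sets are consistent.

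Let $\Sigma$ consist of all equations and inequations between positive words in the generators of $P$ which hold in $P$. This set is consistent and recursive. Hence the finite sets $C$ for which $\Sigma\cup C$ is inconsistent can be recursively enumerated.

Let $C$ be finite with $\Sigma\cup C$ consistent, and let $u\in\Fz^k$. We claim that there is a group word $w$ in $k$ variables such that one of the following holds:
\begin{itemize}
\item $w(h_1,\dots,h_k)=e$, and $\Sigma\cup C\cup\{w(u)\ne e\}$ is consistent;
\item $w(h_1,\dots,h_k)\ne e$, and $\Sigma\cup C\cup\{w(u)=e\}$ is consistent.
\end{itemize}
Indeed, for every $w$, at least one of these two extensions of $\Sigma\cup C$ is consistent. If the claim failed, then exactly one would be inconsistent, namely the one which disagrees with $H$. Enumerating inconsistent sets until one of the two appears would then solve the word problem in $H$.

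Start with $C=\emptyset$ and run through the countably many $u\in\Fz^k$, each time adding to $C$ an equation or inequation provided by the claim. The union of $\Sigma$ and all these sets holds in some quotient $G'$ of $\Fz$. This group contains $P$, because it satisfies $\Sigma$. No $k$-tuple in $G'$ satisfies exactly the same relations as $(h_1,\dots,h_k)$. So $G'$ does not contain $H$.
\end{proof}

\begin{remark}\label{two}
The first part of the proof only uses that $\iota$ separates $\bl{v,\eta}$ from $\bl{hv,\eta}$. So these two generators of $P$ are identified by every homomorphism to a group which does not contain $H$.
\end{remark}

\section{The Toeplitz condition}\label{toeplitz}

We now use a triangle complex which fails to be simplicial at a single pair of edges. Let $Y$ be a finite connected simplicial $2$-complex with fundamental group $\Gamma$. Let $w\in\Gamma$ be represented by a closed edge path $u_0,u_1,\dots,u_m=u_0$. Inserting backtracks, we may assume that $m\ge3$. Indices are taken modulo $m$.

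We enlarge $Y$ in two steps. First, we add new vertices $v_0,\dots,v_{m-1}$ and the simplices $\{u_j,u_{j+1},v_j\}$ and $\{u_{j+1},v_j,v_{j+1}\}$, with their faces. This is a mapping cylinder of our path. Secondly, we add another edge $\eta'$ with the same endpoints as $\eta=\{v_0,v_1\}$, and we attach a cone, with a new apex, over the cycle $\eta',\{v_1,v_2\},\dots,\{v_{m-1},v_0\}$.

The result is a finite triangle complex $Y_w$ which deformation retracts onto $Y$. The loop formed by $\eta$ and $\eta'$ represents the conjugacy class of $w^{\pm1}$. Apart from $\eta$ and $\eta'$, distinct cells of $Y_w$ have distinct vertex sets. Let $X_w$ be the universal cover of $Y_w$, and put $P_w=P_{X_w}$.

\begin{proposition}\label{Pw}
The monoid $P_w$ is right LCM, embeds into a free group, and has the C*-algebra of a free monoid of finite rank. A finite presentation of $P_w$ can be computed from the edge path. Moreover:
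\begin{enumerate}
\item[(i)] If $w\ne e$, then $P_w\subseteq G_{X_w}$ is Toeplitz.
\item[(ii)] If $P_w\subseteq G'$ is a Toeplitz embedding into any group, then there is a homomorphism $\rho\colon\Gamma\to G'$ with $\rho(w)\ne e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Two distinct edges of $Y_w$ lie in at most one common triangle, and so the same holds in $X_w$. Two incomparable cells with both a lower and an upper bound must be edges. Hence $P_w$ is right LCM by Lemma~\ref{lcm}~(ii). The statement about its C*-algebra follows from \eqref{euler} and Theorem~\ref{free}.

Since $Y_w$ is regular, orbits of chains of cells in $X_w$ correspond bijectively to chains of cells in $Y_w$. Thus the presentation \eqref{pres} can be read off from $Y_w$. It is also the presentation of the monoid associated with the action of the trivial group on $Y_w$. The latter monoid is by construction contained in a free group.

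(i) If $w\ne e$, then the loop formed by $\eta$ and $\eta'$ has no closed lift. So the cells of $X_w$ are determined by their vertex sets, and $X_w$ is simplicial. By Lemma~\ref{lcm}~(i), $(G_{X_w},P_w)$ is quasi-lattice ordered, hence Toeplitz.

(ii) Take $\psi$ and $\rho$ from Lemma~\ref{holonomy}, and assume that $\rho(w)=e$. Let $u$ be a lift of $v_0$, and let $\tilde\eta$, $\tilde\eta'$ be the lifts of $\eta$, $\eta'$ at $u$. Their other endpoints are $v$ and $v'=\gamma v$, where $\gamma$ is conjugate to $w^{\pm1}$. Hence $\psi(v')=\psi(v)$. With $g=\psi(u)^{-1}\psi(v)\in G'$, we obtain
\[
\bl{u,\tilde\eta}=g\,\bl{v,\tilde\eta},\qquad\bl{u,\tilde\eta'}=g\,\bl{v',\tilde\eta'}\qquad\text{in }G'.
\]
By \S~\ref{setting}, we have $P_w\cap gP_w=rP_w$ for some $r\in P_w$. Then $r$ is a left divisor of the two distinct elements $\bl{u,\tilde\eta}$ and $\bl{u,\tilde\eta'}$ of degree one, so $r=e$. This implies $g^{-1}\in P_w$. Comparing degrees in $g^{-1}\bl{u,\tilde\eta}=\bl{v,\tilde\eta}$ gives $g=e$. Thus $\bl{u,\tilde\eta}=\bl{v,\tilde\eta}$, which contradicts $u\ne v$.
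\end{proof}

\begin{theorem}\label{undec}
There is no algorithm which, given a finite presentation of a right LCM submonoid of a free group, decides whether this monoid has a Toeplitz embedding into some group. This remains true if the monoid is known to have the C*-algebra of a free monoid.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem, we can choose $Y$ such that $\Gamma$ has unsolvable word problem. By Proposition~\ref{Pw}, the monoid $P_w$ has a Toeplitz embedding if and only if $w\ne e$.
\end{proof}

\begin{corollary}\label{toeforce}
Let $H$ be a finitely generated group with solvable word problem. There is a finitely presented right LCM submonoid $P$ of a free group which has a Toeplitz embedding, and such that $G'$ contains $H$ whenever $P\subseteq G'$ is Toeplitz.
\end{corollary}

\begin{proof}
Take $S\le\Gamma$ and $h\in S$ as in the proof of Theorem~\ref{main}, and apply Proposition~\ref{Pw} with $w=h$.
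\end{proof}

\section{Examples}\label{examples}

\subsection{Non-exact groups}

D.~Osajda \cite{Osa} constructs finitely generated groups whose Cayley graphs contain isometrically embedded expanders. They are defined by a sequence of finite labelled graphs $\Theta_k$ of strictly increasing girth which satisfies the graphical $C'(\lambda)$-condition, where we may take $\lambda<1/6$. The sequence, with its labelling, can be chosen recursive (see the remark at the end of \cite[\S~2.3]{Osa}).

Such a group has solvable word problem. Indeed, every non-empty cyclically reduced word representing the identity contains, as a cyclic subword, more than half of the label of a simple cycle in some $\Theta_k$ (see \cite{Oll}). So Dehn's algorithm applies, and for a word of length $l$ it only has to inspect the finitely many $\Theta_k$ of girth less than $2l$.

The group is not exact, because finitely generated exact groups embed coarsely into Hilbert space and expanders do not. Moreover, exactness passes to subgroups. (See \cite[Chapter~5]{BO} for these properties of exact groups.) Theorem~\ref{main}, Remark~\ref{two} and Corollary~\ref{toeforce} now yield:

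\begin{corollary}
There is a quasi-lattice ordered group $(G,P)$, with $P$ finitely presented, such that $C^*_r(P)$ and $C^*_r(P^{\op})$ are nuclear while $P$ embeds into no exact group. In fact, two distinct generators of $P$ have the same image under every homomorphism to an exact group.
\end{corollary}

\begin{corollary}
There is a finitely presented right LCM submonoid of a free group which has a nuclear C*-algebra and satisfies the Toeplitz condition in some group, but in no exact group.
\end{corollary}

Amenable groups are exact. So the first corollary also gives a finitely presented counterexample to the problem from \cite[\S~5.11]{CELY} which was first solved in \cite{DL}.

\subsection{Other classes of groups}

Exactness can be replaced by any property which passes to subgroups and fails for some finitely generated group with solvable word problem. Coarse embeddability into Hilbert space is one example. Soficity is another: the Brin--Thompson groups $dV$ are finitely generated with solvable word problem, and they are not sofic for large $d$ by \cite[Theorem~A.1]{FSS}. Taking direct products, we can exclude finitely many such properties with a single monoid.

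\section{Open questions and future research}\label{future}

Our results are negative ones, obtained from monoids built for the purpose. These monoids are neither left nor right Ore, so our method says nothing about the following question. Let $P$ be a finitely presented left Ore monoid with nuclear C*-algebra. Must $P^{-1}P$ be exact?

Nor does the method help with naturally occurring examples. Thompson's group $F$ was recently shown to be non-amenable \cite{OAI}. We have not been able to decide whether $F$, or the C*-algebra of its positive monoid, is exact.

Finally, all the monoids in Theorem~\ref{undec} have nuclear C*-algebras. It would be interesting to know whether nuclearity itself is decidable for positive cones of quasi-lattice orders given by finitely many length-preserving relations.

\end{document}
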